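# Hearing Delzant polytopes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Delzant polytope and an open dense set of toric Kähler metrics on it, the equivariant spectrum of the Laplacian on functions determines the polytope up to translation and sign. For every metric, it determines the polytope up to translation and finitely many choices. In real dimension four, for every metric, it determines the length of each edge. The proofs continue the spectrum analytically in the torus weight.

## 1. Introduction

Let $M$ be a compact toric Kähler manifold of complex dimension $n\ge2$. Its metric is smooth and invariant under a fixed torus $\mathbb T=\mathbb R^n/2\pi\mathbb Z^n$, and its Delzant polytope is $P$. The *equivariant spectrum* lists, for each $m\in\mathbb Z^n$, the eigenvalues of the Laplacian on functions of weight $m$. "Isospectral" will always refer to this spectrum.

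Following Abreu [6], Dryden, Guillemin and Sena-Dias asked whether it determines $P$ [1, Question 1.5]. Reversing the symplectic and complex structures turns $P$ into $-P$ without changing the metric or the action. So the best possible conclusion is $P'\sim P$, meaning that $P'$ is a translate of $P$ or of $-P$.

**Previous results.** The best results I know of are due to Dryden, Guillemin and Sena-Dias.

- For $n=2$, [1, Theorem 1.6] states that the equivariant spectrum and the spectrum of the real locus $M_{\mathbb R}$ determine $P$ up to $\sim$, if $P$ is generic and has at most two pairs of parallel sides. For three pairs, [1] states a bound of four possibilities. For four or more pairs, its data leave continuous families undetermined.
- In any dimension, and also for orbifolds, $P$ is determined up to $\sim$ if it has no parallel facets and no "subpolytopes" [2, 3].

The papers [4, 5] recover special metrics on $S^2$ and $\mathbb{CP}^n$. The main obstacle has been parallel faces, because the leading heat invariants see only sums of their volumes.

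**New results.** The competitor $M'$, with polytope $P'$, is always an arbitrary toric Kähler manifold.

**Theorem 1.** *Let $P$ be any Delzant polytope. For an open dense set of toric Kähler metrics with polytope $P$, every isospectral $M'$ has $P'\sim P$.*

**Theorem 2.** *For every toric Kähler manifold $M$, the manifolds isospectral to $M$ have only finitely many polytopes up to translation. Their number is bounded in terms of the facet normals of $P$. In particular, continuous isospectral deformations preserve $P$ up to translation.*

Write $|E|$ for the lattice length of an edge. For a polygon, the *net vector* of an edge direction is $\sum|E|u_E$. The sum is over the one or two edges of that direction, and $u_E$ is the primitive inward normal.

**Theorem 3.** *Let $n=2$, and let $M,M'$ be isospectral, with arbitrary toric Kähler metrics. There is a bijection between the edges of $P$ and $P'$ preserving directions and lengths. Moreover, $P'\sim P$ if either of the following holds:*

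*(a) $P$ has at most two pairs of parallel sides;*

*(b) no nonempty proper subset of the nonzero net vectors of $P$ sums to zero.*

*Condition (b) holds if $P$ is centrally symmetric or has at most five edge directions. Among polygons with any given normal fan, it holds outside finitely many linear subspaces of codimension two.*

Thus in [1, Theorem 1.6] the spectrum of $M_{\mathbb R}$ is unnecessary, and either hypothesis on $P$ suffices alone. Section 9 shows that the equivariant heat invariants, even to all orders, cannot prove Theorems 2 and 3.

Genericity cannot be dropped from Theorem 1 when $n\ge4$, since $P_1\times P_2$ and $P_1\times(-P_2)$ carry isospectral product metrics. I do not settle whether it can always be dropped when $n=2,3$.

**Method.** We continue the spectrum analytically in $m$. Across the walls $\langle u_F,m\rangle=0$ new eigenvalues appear, and among them we isolate the exact spectra of ordinary differential operators on the edges of $P$.

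The use of Carlson's theorem comes from the complex angular momentum method [10, 11]. The continued operators are Kimura-type operators [12] with possibly negative weights. Their restriction to a face of weight zero is familiar in that theory.

## 2. Preliminaries

Write $P=\{\ell_F\ge0\}$, where $F$ runs over the facets and $\ell_F(x)=\langle u_F,x\rangle+\text{const}$, with $u_F$ primitive. We use the standard description of toric metrics ([8], [6, Theorem 2.8], [7, §1.4]). On the dense open set $P^\circ\times\mathbb T$,
$$g=\tfrac12G_{ij}\,dx_idx_j+2H^{ij}\,d\theta_id\theta_j,\qquad G=\operatorname{Hess}\varphi,\quad H=G^{-1},$$
where
$$\varphi=\sum_F\ell_F\log\ell_F+\varphi_0,\qquad\varphi_0\in C^\infty(P).$$
The potentials that occur are those whose restriction to the relative interior of each face has positive definite Hessian. This is an open condition on $\varphi_0\in C^\infty(P)$, and Theorem 1 refers to this topology.

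Smooth invariant functions on $M$ are the same as smooth functions on $P$. The matrix $H$ is smooth on $P$, and its kernel at $x$ is spanned by the $u_F$ with $x\in F$. Moreover,
$$Hu_F=\ell_FX_F,\qquad H(u_F,u_{F'})=\delta_{FF'}\ell_F+\ell_F\ell_{F'}\cdot(\text{smooth}),\tag{1}$$
where the $X_F$ are smooth vector fields on $P$.

On functions $f(x)e^{i\langle m,\theta\rangle}$ the Laplacian acts as $2L_m$, where
$$L_m=-\partial_iH^{ij}\partial_j+\tfrac14G(m,m).\tag{2}$$
For real $m$, the spectrum of $L_m$ means that of its Friedrichs extension from $C_c^\infty(P^\circ)$. For integral $m$ this is, up to the factor 2, the weight $m$ spectrum of $M$. Indeed, the complement of $P^\circ\times\mathbb T$ has real codimension two and hence zero capacity.

As in [1], isospectral manifolds have the same set $\mathcal U=\{\pm u_F\}$. By Donnelly's expansion [9], for $1\ne\gamma\in\mathbb T$ the trace of $\gamma e^{-t\Delta}$ has order $t^{-(n-1)}$ exactly when $\gamma$ fixes a divisor pointwise. This happens exactly when $\gamma$ lies on one of the circles $\exp(\mathbb Ru_F)$.

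The components of $\mathbb R^n\setminus\bigcup u_F^\perp$ are called *chambers*, and their points *regular*.

## 3. Continuation in the weight

**Lemma 4.** *If $M,M'$ are isospectral, then $L_m$ and $L'_m$ have the same spectrum for every regular $m\in\mathbb Q^n$.*

*Proof.* Fix a regular $m\in\mathbb Z^n$. Let $A$ and $V$ be the quadratic forms of $1+L_0$ and $\frac14G(m,m)$. Let $\mathcal V$ be the completion of $C_c^\infty(P^\circ)$ for $A+V$. It embeds continuously in $H^1(M)$, so the inclusion $\iota:\mathcal V\to L^2(P)$ lies in the Schatten class $S_{2p}$ for every integer $p>n$.

The form $q_z=A+z^2V$ satisfies
$$\operatorname{Re}(\bar zq_z)=\operatorname{Re}z\,(A+|z|^2V).$$
By Lax–Milgram, $q_z:\mathcal V\to\mathcal V^*$ is invertible for $\operatorname{Re}z>0$, and $\|q_z^{-1}\|\le|z|$ for $\operatorname{Re}z\ge1$. Hence $\operatorname{tr}(\iota q_z^{-1}\iota^*)^p$ is holomorphic for $\operatorname{Re}z>0$ and polynomially bounded for $\operatorname{Re}z\ge1$. For $z>0$ it equals $\operatorname{tr}(1+L_{zm})^{-p}$.

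These functions for $M$ and $M'$ agree at the positive integers, so they agree everywhere by Carlson's theorem. The traces for all $p>n$ determine the spectrum. ∎

Let $\mathcal H^s$ be the invariant Sobolev space of $M$, with norm $\|w\|_s=\|(1+L_0)^{s/2}w\|_{L^2}$. A vector field transverse to $\partial P$ has order two on this scale, but it is a small perturbation when $s$ is large.

**Lemma 5.** *Let $X$ be a smooth vector field on $P$. There is a constant $C$ such that, for every even $s\ge2$,*
$$\|Xw\|_s\le\frac C{s+1}\|w\|_{s+2}+C_s\|w\|_{s+1}.$$

*Proof.* Let $x^0\in P$ lie on exactly $k$ facets. Take affine coordinates $(x_1,\dots,x_k,\xi)$ centred at $x^0$, where the $x_i$ are the corresponding $\ell_F$ and $H(d\xi_a,d\xi_b)=\delta_{ab}$ at $x^0$. Put $x_i=|z_i|^2/4$ with $z_i\in\mathbb R^2$.

By the slice theorem, invariant functions become functions on $\mathbb R^{2k}\times\mathbb R^{n-k}$ that are radial in each $z_i$, with locally equivalent Sobolev norms. The measure $dx$ becomes a constant multiple of Lebesgue measure. Let $|\cdot|_s$ be the Euclidean Sobolev norm for this measure.

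The operator $\partial_{x_i}x_i\partial_{x_i}$ is the Euclidean Laplacian in $z_i$, and $x_i\partial_{x_i}=\frac12z_i\cdot\nabla_{z_i}$. So by (1), $L_0$ has smooth coefficients in $(z,\xi)$ and Euclidean principal part at the origin.

Let $w$ be smooth and supported in the chart, and put $f=\partial_{x_i}w$. Let $\zeta$ be the Fourier variable and $\sigma=|\zeta_i|^2$. The identity $\nabla_{z_i}w=\frac12z_if$ gives $\partial_\sigma\hat f=\hat w$. With $b=1+|\zeta|^2$, integration by parts gives
$$\int_0^\infty b^s|\hat f|^2d\sigma\le\frac2{s+1}\int_0^\infty b^{s+1}|\hat f||\hat w|\,d\sigma,$$
because the boundary term is nonpositive. By Cauchy–Schwarz, $|f|_s\le\frac2{s+1}|w|_{s+2}$. In particular, $X:\mathcal H^{s+2}\to\mathcal H^s$ is bounded for every integer $s\ge0$.

Now fix an even $s$ and freeze coefficients at $x^0$. On a small enough neighbourhood, for $j=s,s+2$, each of $\|\cdot\|_j$ and $|\cdot|_j$ is at most twice the other plus a multiple of $|\cdot|_{j-1}$. The coefficient of $\partial_{x_i}$ in $X$ is $X\ell_F$. So the claimed inequality holds for $w$ supported in that neighbourhood, with $C=8n\max_F\sup|X\ell_F|$.

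Finally take a finite partition $\sum\chi_\alpha^2=1$ subordinate to such neighbourhoods. The commutators of $\chi_\alpha$ with $(1+L_0)^{s/2}X$ and $(1+L_0)^{s/2+1}$ are bounded from $\mathcal H^{s+1}$ to $L^2$. Taking the $\ell^2$ sum of the local inequalities proves the global one with the same $C$. ∎

Say that an endomorphism $A$ of a vector space $V$ *splits* if $V=K\oplus W$ invariantly, where $K$ is finite dimensional, $A$ is nilpotent on $K$, and $A$ is bijective on $W$. Call $\dim K$ the *multiplicity*. Since $K=\ker A^j$ and $W=\operatorname{im}A^j$ for large $j$, splittings are compatible with inclusions. We use two facts.

- **(F1)** If $A$ splits on $V$ and on invariant subspaces $V_i$, then it splits on $V'=\sum V_i$ and on $V/V'$. The multiplicities on $V'$ and $V/V'$ add up to that on $V$.
- **(F2)** If $V$ is dense in a Hilbert space, and $A$ splits and has a self-adjoint extension $\bar A$, then $K=\ker\bar A$. Indeed, $K\subset\ker\bar A$ and $W\perp\ker\bar A$.

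For signs $\epsilon=(\epsilon_F)$ and $m\in\mathbb C^n$, put
$$a_F=\epsilon_F\langle u_F,m\rangle,\qquad\rho=\rho^\epsilon_m=\prod_F\ell_F^{a_F/2}.$$
Each chamber defines signs, namely those of $\langle u_F,\cdot\rangle$ on it.

**Proposition 6.** *For all $\epsilon$, $m\in\mathbb C^n$ and $\lambda\in\mathbb C$, the differential operator $L_m-\lambda$ preserves $\rho^\epsilon_mC^\infty(P)$ and splits there. Call its multiplicity $N^\epsilon(m,\lambda)$. If $M,M'$ are isospectral and their signs are defined by the same chamber, then these multiplicities agree for all $(m,\lambda)\in\mathbb C^n\times\mathbb C$.*

*Proof.* By (1), both $H(d\log\rho,d\log\rho)$ and $\frac14G(m,m)$ equal $\sum a_F^2/(4\ell_F)$ plus a smooth function. These singular terms cancel under conjugation, leaving
$$\mathcal L_m:=\rho^{-1}L_m\rho=L_0-\sum_Fa_FX_F+q_m,\tag{3}$$
where $q_m\in C^\infty(P)$ is polynomial in $m$.

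Fix a ball $\Omega\subset\mathbb C^n$ about $0$. By Lemma 5 and interpolation, for every large even $s$ and all $c\ge c(s)$,
$$\|(\mathcal L_m-L_0)(L_0+c)^{-1}\|_{\mathcal H^s\to\mathcal H^s}\le\tfrac12\qquad(m\in\Omega).$$
So $\mathcal L_m+c:\mathcal H^{s+2}\to\mathcal H^s$ is invertible. Its inverse is a holomorphic function of $m$ with values in $S_p(\mathcal H^s)$ for $p>n$.

Suppose $w\in\mathcal H^{s+2}$ and $(\mathcal L_m-\lambda)w$ is smooth. Then $(\mathcal L_m+c)w\in\mathcal H^{s+2}$. Invertibility at levels $s$ and $s+2$ gives $w\in\mathcal H^{s+4}$, and by iteration $w$ is smooth. Hence the Riesz decomposition of $\mathcal H^s$ at $\lambda$ restricts to a splitting of $C^\infty(P)$. By Lidskii's theorem,
$$\sum_\lambda N^\epsilon(m,\lambda)(\lambda+c)^{-p}=\operatorname{tr}(\mathcal L_m+c)^{-p},$$
which is holomorphic on $\Omega$.

Now let $m$ lie in the chamber defining $\epsilon$, so that all $a_F>0$. Then $\rho C^\infty(P)$ lies in the Friedrichs form domain, since cutting off at distance $\delta$ from $F$ costs energy $O(\delta^{a_F})$. Being $L_m$-invariant, it lies in the operator domain. By (F2), $N^\epsilon(m,\lambda)$ is the ordinary eigenvalue multiplicity.

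By Lemma 4, the traces for $M$ and $M'$, with a common $c$, agree at the rational points of the chamber in $\Omega$. Hence they agree on $\Omega$. The traces for $p>n$ are the Taylor coefficients at $z=0$ of the meromorphic function
$$\sum_\lambda \frac{N^\epsilon(m,\lambda)}{(\lambda+c)^{n}(\lambda+c-z)},$$
whose poles and residues determine $N^\epsilon(m,\cdot)$. Since $\Omega$ was arbitrary, the proof is complete. ∎

## 4. Isolating the edges

Fix a primitive $e\in\mathbb Z^n$ and any $m_0\in\mathbb Z^n$. Put $m=m_0+\mu e$ with real $\mu>\mu_0$. Here $\mu_0$ is chosen so that $\langle u,m\rangle\ge2$ for all $u\in\mathcal U$ with $\langle u,e\rangle>0$.

For facets with $u_F\perp e$, let $k_F=\langle u_F,m_0\rangle$. Let $\mathcal F$ be the set of these facets with $k_F\ne0$. For $S\subset\mathcal F$ define
$$\mathcal M_S=\prod_{F\in S}\ell_F^{-|k_F|/2}\prod_{F\notin S}\ell_F^{|\langle u_F,m\rangle|/2}\;C^\infty(P),\qquad
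\mathcal Q_S=\mathcal M_S\Big/\sum_{F\in S}\mathcal M_{S\setminus F}.$$
By Proposition 6 and (F1), $L_m-\lambda$ splits on these spaces. Let $N_S(\mu,\lambda)$ be its multiplicity on $\mathcal Q_S$.

We have $\mathcal Q_S\cong C^\infty(P)/(\ell_F^{|k_F|}:F\in S)$. This is zero if $\bigcap_{F\in S}F$ is empty. Otherwise, by Taylor's theorem, it is a space of truncated Taylor series along that face. Multiplication by $\ell_{F'}$ with $F'\notin S$ is injective on it, because $P$ is simple and so $\ell_{F'}>0$ on the relative interior of the face. For $S'\subset S$, this injectivity gives
$$\mathcal M_{S'}\cap\sum_{F\in S'}\mathcal M_{S\setminus F}=\sum_{F\in S'}\mathcal M_{S'\setminus F}.$$

List the subsets $S_1,S_2,\dots$ of $S$ by nondecreasing size. Each earlier subset omits an element of $S_j$. So the filtration $\sum_{i\le j}\mathcal M_{S_i}$ has successive quotients $\mathcal Q_{S_j}$. By (F1),
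$$\text{multiplicity on }\mathcal M_S=\sum_{S'\subset S}N_{S'}.\tag{4}$$

For an edge $E$ parallel to $e$, put
$$r_E=\prod_{F\supset E}|k_F|.$$
If $r_E\neq0$, write $\mathcal Q_E$ and $N_E$ for the objects attached to $S=\{F:F\supset E\}$.

The next lemma is in the spirit of Varchenko and Gelfand [13].

**Lemma 7.** *Let $B_j$ be finitely many linearly independent sets of linear forms on $\mathbb R^d$. Let $C_j$ be the cone on which all forms in $B_j$ are positive. If $\sum c_j\mathbf 1_{C_j}=0$ almost everywhere, then*
$$\sum_{\#B_j=d}c_j\frac{|\det B_j|}{\prod_{w\in B_j}w}=0$$
*as a rational function.*

*Proof.* Use induction on $d$, the case $d=0$ being trivial. Each term is unchanged by positive rescaling of the forms, and has at most simple poles along hyperplanes.

Choose coordinates so that a given such hyperplane is $\zeta_1=0$. The residue there involves only the $B_j$ containing a multiple of $\zeta_1$, which we rescale to $\sigma_j\zeta_1$ with $\sigma_j=\pm1$. The jump of $\sum c_j\mathbf 1_{C_j}$ across the hyperplane is $\sum\sigma_jc_j\mathbf 1_{\bar C_j}$, where $\bar C_j$ is defined by restricting the remaining forms.

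This jump vanishes almost everywhere, and its associated rational function is exactly the residue. So the residue vanishes by induction. Our function therefore has no poles. Since it is homogeneous of degree $-d$, it is zero. ∎

**Proposition 8.** *If $M,M'$ are isospectral, then for all $e$, $m_0$, $\mu>\mu_0$ and $\lambda\in\mathbb C$,*
$$\sum_{E\parallel e,\ r_E\ne0}\frac{N_E(\mu,\lambda)}{r_E}=\sum_{E'\parallel e,\ r_{E'}\ne0}\frac{N_{E'}(\mu,\lambda)}{r_{E'}},\tag{5}$$
*where $E$ and $E'$ run over edges of $P$ and $P'$.*

*Proof.* For generic $\zeta$, take the chamber containing $e-\delta\zeta$ for small $\delta>0$. Its space $\rho_m^\epsilon C^\infty(P)$ is $\mathcal M_S$ with $S=\{F\in\mathcal F:k_F\langle u_F,\zeta\rangle>0\}$. By (4) and Proposition 6, the function
$$\zeta\longmapsto\sum_SN_S(\mu,\lambda)\,\mathbf 1\big[k_F\langle u_F,\zeta\rangle>0\text{ for all }F\in S\big]$$
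on $\mathbb R^n/\mathbb Re$ is almost everywhere the same for $M$ and $M'$.

Only sets $S$ with nonempty intersection contribute, and their normals are independent. Those with $\#S=n-1$ correspond to the edges in (5). Their normals form bases of $e^\perp\cap\mathbb Z^n$, so all the determinants have absolute value one. Apply Lemma 7 to the difference of the two functions, using the forms $\operatorname{sgn}(k_F)u_F$, and evaluate at $\zeta=m_0$. ∎

## 5. The edge operators

### 5.1. Normal form

Let $E=F_1\cap\dots\cap F_{n-1}$ be parallel to $e$, with $r_E\ne0$, and write $k_i=k_{F_i}$. Orient $E$ along $e$, from the vertex $v_-$ to the vertex $v_+$. The remaining facets through $v_\pm$ have defining functions $\ell_\pm$ and normals $u_\pm$, with $\langle u_\pm,e\rangle=\mp1$. Put $a_\pm=|\langle u_\pm,m\rangle|$ and
$$x_i=\ell_{F_i},\qquad y=\partial_e\varphi,\qquad t=(1+e^{-y})^{-1},\qquad h=1/G(e,e).$$

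Near $E$ we have $y=\log(\ell_-/\ell_+)+\text{smooth}$. Hence $(x',t)=(x_1,\dots,x_{n-1},t)$ identifies a neighbourhood of $E$ with $[0,\delta)^{n-1}\times[0,1]$. The functions $\ell_-/t$, $\ell_+/(1-t)$ and $h/(t(1-t))$ are smooth and positive there.

Since $H(dx_i,dy)=0$, $H(dy,dy)=1/h$ and $dx=h\,dx'dy$, we have in the coordinates $(x',y)$
$$hL_m=-\partial_y^2-\sum_{i,j<n}\partial_i\,hH^{ij}\partial_j+\tfrac14hG(m,m).$$
The functions $h/\ell_--(1-t)$ and $h/\ell_+-t$ vanish at $t=0,1$, so they are smooth multiples of $h$. By (1), conjugation by $\prod x_i^{-|k_i|/2}$ therefore turns $hL_m$ into
$$-\partial_y^2+\tfrac14\big(a_-^2(1-t)+a_+^2t\big)+hD,\qquad D=-\sum_{i<n}\big(x_i\partial_i^2+(1-|k_i|)\partial_i\big)+D'.$$
Here $D'$ is a polynomial in the $x_i\partial_i$ and in $\mu$, with smooth coefficients.

Let $R=\mathbb C[x']/(x_i^{|k_i|})$, a space of dimension $r_E$ graded by degree. Then
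$$\mathcal Q_E=\omega\,C^\infty([0,1],R),\qquad\omega=t^{a_-/2}(1-t)^{a_+/2}.$$
On $R$, multiplication by $h$ is $h_0(1+Z)$, where $h_0=h|_E$ and $Z(t)$ strictly raises degree. The eigenvalue equation on $\mathcal Q_E$ is
$$-\psi_{yy}+\tfrac14\big(a_-^2(1-t)+a_+^2t\big)\psi+h_0Q\psi=\lambda h_0(1+Z)\psi.\tag{6}$$
The matrix $Q=(1+Z)D$ is smooth in $t$ and polynomial in $\mu$. It lowers degree by at most one, and its degree-lowering part is constant.

Put
$$d_E=\int_{\mathbb R}\sqrt{h_0}\,dy,\qquad\eta_E=\max h_0,\qquad c_E=\tfrac12(a_-+a_++1)-\mu.$$
These numbers are independent of $\mu$, and the first two are independent of $m_0$. Also $|E|=\int h_0\,dy$.

Set $s=\int_{-\infty}^y\sqrt{h_0}$ and $\chi=h_0^{1/4}\psi$. Near $s=0$, both $t$ and $h_0=s^2/4+O(s^4)$ are smooth functions of $s^2$, and similarly at the other end. So (6) becomes
$$-\chi''+\Big(\frac{a_-^2-\frac14}{s^2}+\frac{a_+^2-\frac14}{(d_E-s)^2}+b+Q\Big)\chi=\lambda(1+Z)\chi,\tag{7}$$
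where $b$ is scalar and bounded, locally uniformly in $\mu$.

Call a solution *regular* at $0$ if it is $O(s^{a_-+1/2})$, and likewise at $d_E$. Then $N_E(\mu,\lambda)>0$ exactly when (7) has a nonzero solution regular at both ends. To see that such a solution belongs to $\mathcal Q_E$, note that $w=\psi/\omega$ is bounded and solves
$$(\omega^2t(1-t)w_t)_t=\omega^2Cw$$
with $C$ smooth. Integrating from $0$, where boundedness excludes a constant of integration, gives
$$w_t(t)=(1-t)^{-a_+-1}\int_0^1\sigma^{a_-}(1-\sigma t)^{a_+}(Cw)(\sigma t)\,d\sigma.$$
Iteration shows that $w$ is smooth at $0$. The other end is the same.

### 5.2. High eigenvalues

Fix a compact interval $I\subset(\mu_0,\infty)$ of length $|I|>0$, and let
$$\Sigma_E=\{(\mu,\Lambda)\in I\times\mathbb C:N_E(\mu,\Lambda^2)>0\}.$$

**Lemma 9.** *(a) For all large real $\Lambda$, at most $r_E(|I|+1)$ values of $\mu$ satisfy $(\mu,\Lambda)\in\Sigma_E$.*

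*(b) Every real sequence $\Lambda_k\to+\infty$ has a subsequence along which $\Sigma_E-(0,\Lambda_k)$ converges, in the Kuratowski sense, to a nonempty countable union of segments $\{(\mu,\pi\mu/d_E+c):\mu\in I\}$ with $c\in\mathbb C$.*

*Proof.* Let $\mu$ range over a small complex neighbourhood of $I$. Let $\lambda=\Lambda^2$ with $\operatorname{Re}\Lambda\to\infty$ and $\operatorname{Im}\Lambda$ bounded. Multiply the degree $j$ component of $\chi$ by $\Lambda^{-j}$. On $(0,d_E/2]$, with $a=a_-$, equation (7) becomes
$$-\chi''+(a^2-\tfrac14)s^{-2}\chi-\Lambda^2\chi=\Lambda K_\Lambda\chi,\qquad K_\Lambda=K(s)+O(1/\Lambda).$$
Here $K$ is the degree $1$ part of $Z$ minus the degree $-1$ part of $Q$. It is smooth and independent of $\mu$.

Let $p(z),q(z)$ be $\sqrt{\pi z/2}$ times the Bessel functions of order $a$ of the first and second kind. Put $\beta(z)=\min(1,|z|)$ and $\alpha=\operatorname{Re}a$. For $z=\Lambda s$ we have $p=O(\beta^{1/2+\alpha})$ and $q=O(\beta^{1/2-\alpha})$. By variation of constants, the regular solutions are $\Xi(s)c$ with $c\in R$, where
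$$\Xi(s)=p(\Lambda s)\,\mathrm{Id}+\int_0^s\big[p(\Lambda s)q(\Lambda s')-q(\Lambda s)p(\Lambda s')\big]K_\Lambda(s')\Xi(s')\,ds'.$$
For the unknown $\Xi/\beta(\Lambda s)^{1/2+\alpha}$, this Volterra equation has a uniformly bounded kernel. So $\Xi$ exists, is uniformly bounded, and is holomorphic in $(\mu,\Lambda)$.

With $\vartheta=\Lambda s-\pi a/2-\pi/4$, define $A_\pm$ by
$$\Xi=e^{i\vartheta}A_++e^{-i\vartheta}A_-,\qquad\Xi'=i\Lambda(e^{i\vartheta}A_+-e^{-i\vartheta}A_-).$$
For fixed small $\delta$, the Volterra equation and the Bessel asymptotics give $A_\pm(\delta)=\frac12\mathrm{Id}+O(\delta)+o(1)$. For $s\ge\delta$,
$$A_\pm'=\pm\tfrac i2K\,(A_\pm+e^{\mp2i\vartheta}A_\mp)+O_\delta(1/\Lambda).$$
Integrate the oscillating term by parts, apply Gronwall's inequality, and let $\delta\to0$. This gives $A_\pm(d_E/2)\to\frac12U_\pm(d_E/2)$, where $U_\pm'=\pm\frac i2KU_\pm$ and $U_\pm(0)=\mathrm{Id}$. The limits are invertible and independent of $\mu$.

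The other endpoint gives $\tilde\vartheta$ and $\tilde A_\pm$ in the same way, with $\vartheta+\tilde\vartheta=d_E\Lambda-\pi(\mu+c_E)$. Nonzero regular solutions match at the midpoint exactly when $e^{2i(\vartheta+\tilde\vartheta)}$ is an eigenvalue of $A_+^{-1}\tilde A_-\tilde A_+^{-1}A_-$. So in our region $\Sigma_E$ is cut out by a holomorphic function of the form
$$\det\big(e^{2i(d_E\Lambda-\pi\mu)}-U\big)+o(1),$$
with a fixed $U\in GL(R)$ and a uniform error.

Pass to a subsequence along which $e^{2id_E\Lambda_k}$ converges. The limit function has $r_E$ zeros per period in each variable. Hurwitz's theorem in $\mu$ gives (a), and in $\Lambda-\Lambda_k$ it gives (b). ∎

### 5.3. The scalar case

By the Delzant condition, for any given edge we can choose $m_0$ with $r_E=1$. Then $Z=0$, and (6) reads
$$-\psi_{yy}+V_\mu\psi=\lambda h_0\psi,\qquad V_\mu=\tfrac14\mu^2+\tfrac12\mu\,h_0G(m_0,e)+b_0.$$
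The functions $h_0G(m_0,e)$ and $b_0$ are real, smooth in $t\in[0,1]$, and independent of $\mu$.

Since $a_\pm\ge2$, both ends of (7) are limit point. The operator is thus essentially self-adjoint, and by (F2) its eigenvalue multiplicities are the $N_E$. It differs by a bounded potential from the Jacobi operator
$$-\partial_s^2+\frac{\pi^2}{4d_E^2}\Big(\frac{a_-^2-\frac14}{\sin^2(\pi s/2d_E)}+\frac{a_+^2-\frac14}{\cos^2(\pi s/2d_E)}\Big),$$
whose eigenvalues are $(\pi/d_E)^2(j+\mu+c_E)^2$ for $j\ge0$ [14, §4.24]. So our operator has simple eigenvalues $\lambda_0(\mu)<\lambda_1(\mu)<\cdots$, and min–max gives, locally uniformly in $\mu$,
$$d_E\sqrt{\lambda_j(\mu)}=\pi(j+\mu+c_E)+O(1/j).\tag{8}$$

The quadratic forms are polynomial in $\mu$ on the fixed domain $H^1(\mathbb R)$. Hence each $\lambda_j$ is real analytic on $(\mu_0,\infty)$. We call these functions the *branches* of $E$. Two different branches, of any edges, agree at only countably many points.

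The number of $j$ with $\lambda_j(\mu)<\Lambda^2$ is the number of negative eigenvalues of $-\partial_y^2+V_\mu-\Lambda^2h_0$. For fixed $\nu>0$, the semiclassical Weyl law therefore gives
$$\#\{j:\lambda_j(\nu\Lambda)<\Lambda^2\}=\Lambda\mathcal A_E(\nu)+o(\Lambda),\qquad\mathcal A_E(\nu)=\frac1\pi\int(h_0-\nu^2/4)_+^{1/2}dy.\tag{9}$$
By Fubini, $\int_0^\infty\mathcal A_E\,d\nu=|E|/2$. Also $\mathcal A_E(\nu)>0$ exactly when $\nu^2<4\eta_E$.

In the next two lemmas, $E$ and $E'$ are edges parallel to $e$, possibly of different manifolds, with $r_E=r_{E'}=1$ for the same $m_0$.

**Lemma 10.** *If $E$ and $E'$ have infinitely many branches in common, then $\mathcal A_E=\mathcal A_{E'}$. In particular $|E|=|E'|$ and $\eta_E=\eta_{E'}$.*

*Proof.* Let $\lambda_j=\lambda'_{j'}$ with $j,j'\to\infty$. Comparing (8) at two values of $\mu$ gives $d_E=d_{E'}$, and then $j-j'$ is bounded.

Suppose $\mathcal A_E(\nu)<\alpha<\mathcal A_{E'}(\nu)$, and put $\Lambda=j/\alpha$. For large $j$, (9) gives $\lambda_j(\nu\Lambda)\ge\Lambda^2>\lambda'_{j'}(\nu\Lambda)$, a contradiction. The opposite inequality is excluded by symmetry. ∎

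For a vertex $v$ and an oriented edge $E$, define
$$Y_v=\lim_{x\to v}\Big(d\varphi(x)-\sum_{F\ni v}u_F\log\ell_F(x)\Big)\in\mathbb R^n,\qquad\tau_E=Y_{v_+}-Y_{v_-}.$$
The vectors $\tau_E$ sum to zero, with signs, around every cycle of edges.

**Lemma 11.** *If all but finitely many branches of $E'$ are branches of $E$, then*
$$\tau_{E'}=\tau_E+w_E\log(4\eta_E),\qquad w_E=(u'_--u'_+)-(u_--u_+).$$

*Proof.* Let $\mu\to\infty$, $0\le\kappa=O(\mu^2)$ and $q=V_\mu+\kappa h_0$. Then $q\asymp\mu^2$, and its $y$-derivatives are $O(\mu^2)$. The Liouville substitution $\xi=\int\sqrt q\,dy$ turns $-\partial_y^2+q$ into $-\partial_\xi^2+1+O(\mu^{-2})$. By the maximum principle, the Green function of $-\partial_y^2+q$ on the diagonal is $(1+O(\mu^{-2}))/(2\sqrt q)$. Hence
$$\sum_j\frac1{\lambda_j+\kappa}=(1+O(\mu^{-2}))\int\frac{h_0\,dy}{2\sqrt{V_\mu+\kappa h_0}}.$$
Fix $\sigma>0$. Integrate over $0\le\kappa\le\sigma\mu^2/4$ and expand in $\mu$:
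$$\sum_j\log\Big(1+\frac{\sigma\mu^2}{4\lambda_j(\mu)}\Big)=\frac\mu2\int\big(\sqrt{1+\sigma h_0}-1\big)dy-\frac12\langle\Phi_E(\sigma),m_0\rangle+o(1),\tag{10}$$
where
$$\Phi_E(\sigma)=\int f(\sigma h_0)\,(Ge)\,h_0\,dy,\qquad f(z)=1-(1+z)^{-1/2}.$$
Applying $2\sigma\partial_\sigma-1$ to the integral in (10) gives $\langle\Phi_E(\sigma),e\rangle$.

For each fixed $j$ we have $\lambda_j(\mu)/\mu^2\to1/(4\eta_E)$. The lower bound follows from $V_\mu\ge\mu^2/4-O(\mu)$, and the upper bound from (9).

By (8) and the hypothesis, there is an integer $c$ with $\lambda'_j=\lambda_{j+c}$ for all large $j$. By Lemma 10, $\eta_E=\eta_{E'}$. So the left sides of (10) for $E$ and $E'$ differ by $c\log(1+\sigma\eta_E)+o(1)$. It follows that
$$\langle\Phi_{E'}-\Phi_E,e\rangle=0,\qquad\langle\Phi_{E'}-\Phi_E,m_0\rangle=2c\log(1+\sigma\eta_E).\tag{11}$$

Next let $\sigma\to\infty$. The measure $h_0\,dy$ is lattice length on $E$, and $Ge$ is the derivative along $E$ of $d\varphi-\sum_{F\supset E}u_F\log\ell_F$. So the part of $E$ where both $\ell_\pm\ge\delta$ contributes
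$$\tau_E+(u_+-u_-)\log\delta+O(\delta)+o(1)$$
to $\Phi_E$. Near $v_\pm$ we have $Ge=\mp u_\pm/\ell_\pm+O(1)$ and $h_0=\ell_\pm+O(\ell_\pm^2)$. Since $\int_0^Tf(z)\,dz/z=\log(T/4)+o(1)$, the two ends contribute
$$(u_--u_+)\log(\sigma\delta/4)+O(\delta)+o(1).$$
Thus
$$\Phi_E(\sigma)=(u_--u_+)\log(\sigma/4)+\tau_E+o(1).$$
Substitute this into (11) and compare the coefficients of $\log\sigma$ and the constant terms. This proves the asserted identity *after pairing with $e$ and with $m_0$*.

The lemma is to be read in this sense for each $m_0$. It gives the full vector identity whenever the hypothesis holds for a set of choices of $m_0$ that spans $\mathbb R^n$ together with $e$, as it will below. ∎

## 6. Proof of Theorem 1

Impose the following conditions on the potential of $M$.

- **(G1)** Distinct parallel edges have different $d_E$.
- **(G2)** The first coordinates of the $Y_v$, together with the numbers $\log(4\eta_E)$, satisfy no nontrivial linear relation with integer coefficients of absolute value at most $n+4\max|u_F|$.

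These are finitely many open conditions, and each is dense. To see this, perturb $\varphi_0$ by $\varepsilon f$, with $f$ supported away from the vertices and from all edges except $E$. This changes $1/h_0$ by $\varepsilon\partial_e^2f$, and fixes all $Y_v$ and the data of the other edges.

Choose $f$ with $\partial_e^2f=1$ near the maximum set of $h_0$. Then $\eta_E$ changes for all small $\varepsilon\ne0$. Also $d_E$, the integral of $h_0^{-1/2}$ with respect to lattice length, is strictly concave in $\varepsilon$. Finally, a relation involving only the $Y_v$ is destroyed by changing $d\varphi_0$ at one vertex.

Let $M'$ be isospectral to $M$. Choose a primitive vector $e$ in each edge direction, and use it to orient the edges of both polytopes.

**Step 1: matching edges.** All terms in (5) are nonnegative, so $\bigcup\Sigma_E=\bigcup\Sigma_{E'}$. By Lemma 9(b), for every $m_0$,
$$\{d_E:E\parallel e,\ r_E\ne0\}=\{d_{E'}:E'\parallel e,\ r_{E'}\ne0\}.$$
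By (G1), each edge $E'$ of $P'$ has a unique parallel edge $E$ of $P$ with $d_E=d_{E'}$. The map $E'\mapsto E$ is onto, and $r_{E'}\neq0$ implies $r_E\ne0$.

So for a facet $F\supset E$, every lattice point of $u_F^\perp$ lies in some $u_{F'}^\perp$ with $F'\supset E'$. This forces $u_F=\pm u_{F'}$ for one such $F'$. Hence $r_E=r_{E'}$ for all $m_0$.

**Step 2: matching branches.** Take any $m_0$ with $r_E=r_{E'}=1$. Let $\Sigma^*$ be the closure of the union of the sets $\Sigma_{\tilde E}$ over the other edges $\tilde E$ of $P$ occurring in (5).

Only finitely many branches $\lambda$ of $E$ or $E'$ can have the graph of $\sqrt\lambda$ over $I$ contained in $\Sigma^*$. Otherwise (8) and Lemma 9(b) would put a segment of slope $\pi/d_E$ inside a countable union of segments of other slopes.

By (5), a branch of $E'$ that is not a branch of $E$ has its graph in $\Sigma^*$. So all but finitely many branches of $E'$ are branches of $E$. By (8), these include all sufficiently high branches of $E$.

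If two edges of $P'$ mapped to $E$, the right side of (5) would be at least $2$ along every high branch of $E$. Since $N_E=1$ there, all these branches would lie in $\Sigma^*$, which is impossible. So $E'\mapsto E$ is a bijection.

The admissible $m_0$ include all choices $k_i=\pm1$, and together with $e$ they span $\mathbb R^n$. Lemmas 10 and 11 now give
$$|E'|=|E|,\qquad\tau_{E'}=\tau_E+w_E\log(4\eta_E).$$

**Step 3: assembling the polytope.** Let $\sum\varepsilon_EE'$, with $\varepsilon_E\in\{0,\pm1\}$, be a simple cycle in the edge graph of $P'$. Then
$$0=\sum\varepsilon_E\tau_{E'}=\sum\varepsilon_E\big(Y_{v_+(E)}-Y_{v_-(E)}\big)+\sum\varepsilon_Ew_E\log(4\eta_E).$$
By (G2), the coefficient of each $Y_v$ vanishes. So $\sum\varepsilon_EE$ is a cycle for $P$.

Both graphs are connected and $n$-regular, with the same number of edges. Their real cycle spaces therefore have equal dimension, and the bijection identifies them. In particular, it preserves simple cycles in both directions, since these are the cycles of minimal support.

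If $n=2$, this says that the counterclockwise edge vectors of $P'$ are those of $P$ or those of $-P$. Hence $P'\sim P$.

If $n\ge3$, both graphs are 3-connected by Balinski's theorem [15]. By Whitney's theorem [16], an edge bijection between such graphs that preserves simple cycles is induced by a graph isomorphism. On each simple cycle, this isomorphism preserves all the chosen orientations or reverses all of them, because the oriented cycle spaces correspond. Any two edges lie on a common simple cycle, so the sign is global. Corresponding edge vectors thus agree up to one global sign, and $P'\sim P$. ∎

## 7. Proof of Theorem 2

The normals of $P'$ lie in $\mathcal U$, so there are finitely many possible normal fans. A polytope is determined up to translation by its fan and its edge lengths. It therefore suffices to bound the number of possible lengths of an edge $E'$ whose containing facets have prescribed normals $u_1,\dots,u_{n-1}\in\mathcal U$.

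Fix a primitive $e$ orthogonal to these normals, and $m_0$ with all $\langle u_i,m_0\rangle=1$. Suppose $E'_1,\dots,E'_q$ are such edges, in manifolds isospectral to $M$, with pairwise different lengths. By Lemma 10, any two of them share only finitely many branches.

Choose a large real $\Lambda$ such that $\Lambda^2$ exceeds these shared branches on $I$ and avoids the countably many values at which different branches cross. By (8) and the intermediate value theorem, each $E'_i$ has $\Lambda^2$ as an eigenvalue for at least $|I|-2$ values $\mu\in I$. By the choice of $\Lambda$, these values are different for different $i$.

By (5), all the resulting points $(\mu,\Lambda)$ lie in $\bigcup\Sigma_E$, the union being over edges of $P$. Lemma 9(a) gives
$$q(|I|-2)\le(|I|+1)\sum_{E\parallel e}r_E.$$
Since $|I|$ is arbitrary, $q\le\sum r_E$. This is bounded in terms of $\mathcal U$. ∎

## 8. Proof of Theorem 3

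Fix an edge direction $e$ with primitive normal $u$, and choose $m_0$ with $\langle u,m_0\rangle=1$. Every edge parallel to $e$ has $r_E=1$.

By (5) and analyticity, each branch of such an edge of $P$ is a branch of a parallel edge of $P'$, and conversely. By Lemma 10, the two polygons have the same *set* of edge lengths in this direction. By (5) and (9), $\sum\mathcal A_E=\sum\mathcal A_{E'}$, so the sums of these lengths also agree. Each polygon has at most two such edges, so the lengths agree with multiplicity. This gives the bijection.

**Case (b).** This step follows the subpolygon argument of [1]. Each net vector of $P'$ is plus or minus the corresponding net vector of $P$, and both families sum to zero. So the nonzero net vectors that change sign sum to zero. By (b), either all of them change sign or none does. The lengths and net vectors determine the edges with their inward normals, so $P'\sim P$.

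Nonzero net vectors are pairwise nonparallel. A subset violating (b) therefore has at least three elements, and so does its complement. So (b) holds if there are at most five directions. It holds vacuously for centrally symmetric polygons.

Polygons with a given fan form the cone $\{l_E>0:\sum l_Eu_E=0\}$. Partition the directions into two sets of at least three directions each. The two partial sums of $\sum l_Eu_E$ define a surjective linear map to $\mathbb R^2\oplus\mathbb R^2$. Their vanishing therefore has codimension two in the span of the cone.

**Case (a).** A Delzant polygon without parallel sides is a triangle [1, §5], which is covered by (b). Otherwise, choose lattice coordinates in which $\pm(0,1)$ are both normals.

Every other edge, with normal $(p,q)$, has a *slope* $q/p$, a *side* $\operatorname{sgn}p$, and a *width* $|p||E|$. We know the slopes and widths. Since $\sum|E|u_E=0$, the two sides have equal total width.

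On each side the extreme slopes are integers, because the neighbours of $\pm(0,1)$ have $|p|=1$. Consecutive slopes differ by $1/|pp'|$, so no integer lies strictly between them. Thus the slopes on each side span an interval with integer endpoints, and include all its integers.

If there is one parallel pair, the two intervals are disjoint. Equality of total widths then determines where the ordered list of slopes is cut.

If there are two pairs, the intervals meet in exactly one point $b$. All slopes below $b$ lie on one side, as do all slopes above $b$. Call their total widths $w_<$ and $w_>$, and let $w_1,w_2$ be the widths of the two edges of slope $b$. Then
$$\pm w_<\pm w_>\pm(w_1-w_2)=0.$$
A relation with three terms determines the signs of its nonzero terms up to one overall sign.

In both cases the sides are determined up to interchange. The relation $\sum|E|u_E=0$ then assigns the two remaining lengths to the normals $\pm(0,1)$. Hence $P'\sim P$. ∎

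## 9. Heat invariants are not enough

**Proposition 12.** *There is a continuous family of toric Kähler surfaces, with pairwise inequivalent polygons, along which the full small-time expansion of $\operatorname{tr}(\gamma e^{-t\Delta})$ is constant for every $\gamma\in\mathbb T$.*

*Proof.* Take $a$ large and $0\le\theta\le\pi/4$. Cut the corners of $[0,4a]^2$, in cyclic order, by edges of lattice lengths
$$a+\cos\theta,\quad a+\sin\theta,\quad a-\cos\theta,\quad a-\sin\theta.$$
These Delzant octagons are pairwise inequivalent under $\sim$. They have the same fan, the same area, and the same sums of lengths of parallel edges.

Use the potential $\varphi=\frac12|x|^2+\sum_F\psi(\ell_F)$. Here $\psi$ is convex and smooth on $(0,\infty)$, equals $z\log z$ near $0$, and is affine for $z\ge1$. The metric is flat away from the boundary strips. In a strip, away from the corners, it is invariant under translation along the edge. Opposite strips are locally equivariantly isometric, and the corner regions do not depend on $\theta$.

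Donnelly's coefficients are integrals of local invariants over the fixed set of $\gamma$ [9]. Each therefore has the form $c_0\operatorname{Area}(P)+\sum_Fc_F|F|+c_1$, with constants independent of $\theta$ and with equal $c_F$ for opposite edges. So each coefficient is constant along the family. ∎

By Theorem 3, no two members of this family are isospectral.

**Remark.** Individual lengths are needed already for two parallel pairs. Cut the corner $(0,0)$ of $[0,A]\times[0,B]$ by size $\alpha$, and cut either $(A,0)$ or $(0,B)$ by size $\beta$. For an open set of parameters, this gives two inequivalent hexagons with the same edge directions, area and sums of parallel lengths. So the data used in [1, Proposition 4.4, arXiv version] do not suffice in that case. Theorem 3(a) supplies a proof of [1, Theorem 1.6] that does not use that proposition.

## References

1. E. Dryden, V. Guillemin, R. Sena-Dias, *Hearing Delzant polytopes from the equivariant spectrum*, Trans. Amer. Math. Soc. 364 (2012), 887–910; arXiv:0908.0727.
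2. E. Dryden, V. Guillemin, R. Sena-Dias, *Equivariant inverse spectral theory and toric orbifolds*, arXiv:1107.0986.
3. E. Dryden, V. Guillemin, R. Sena-Dias, *Semi-classical weights and equivariant spectral theory*, arXiv:1401.8285.
4. E. Dryden, D. Macedo, R. Sena-Dias, *Recovering $S^1$-invariant metrics on $S^2$ from the equivariant spectrum*, arXiv:1501.02830.
5. T. Reis, R. Sena-Dias, *Recovering $U(n)$-invariant toric Kähler metrics on $\mathbb{CP}^n$ from the torus equivariant spectrum*, arXiv:1604.06146.
6. M. Abreu, *Kähler geometry of toric manifolds in symplectic coordinates*, Fields Inst. Commun. 35 (2003), 1–24.
7. V. Apostolov, D. Calderbank, P. Gauduchon, C. Tønnesen-Friedman, *Hamiltonian 2-forms in Kähler geometry, II*, arXiv:math/0401320.
8. V. Guillemin, *Kaehler structures on toric varieties*, J. Differential Geom. 40 (1994), 285–309.
9. H. Donnelly, *Spectrum and the fixed point sets of isometries I*, Math. Ann. 224 (1976), 161–170.
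10. T. Regge, *Introduction to complex orbital momenta*, Nuovo Cimento 14 (1959), 951–976.
11. T. Daudé, N. Kamran, F. Nicoleau, *Inverse scattering at fixed energy on asymptotically hyperbolic Liouville surfaces*, arXiv:1409.6229.
12. C. Epstein, R. Mazzeo, *Degenerate Diffusion Operators Arising in Population Biology*, arXiv:1110.0032.
13. A. Varchenko, I. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987).
14. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
15. M. Balinski, *On the graph structure of convex polyhedra in $n$-space*, Pacific J. Math. 11 (1961), 431–434.
16. H. Whitney, *Congruent graphs and the connectivity of graphs*, Amer. J. Math. 54 (1932), 150–168.
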